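\documentclass{amsart}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Ring and vertex algebra of the relative Hilbert scheme]{The cohomology ring and the vertex algebra of the relative Hilbert scheme of points}
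\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a simple normal crossings divisor on a smooth projective surface $S$. We give a closed formula for the product in the Chow ring and in the cohomology ring of the Hilbert scheme of points of $S$ relative to $D$. We show that the cohomology groups, summed over the number of points, form a simple conformal vertex superalgebra of central charge $\chi(S\setminus D)$. When $D$ is smooth, this vertex algebra is finitely generated, and we give a complete set of generators and relations for the cohomology groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relative Hilbert Scheme}

Let $S$ be a smooth projective complex surface and let $D=D_1+\dots+D_r$ be a simple normal crossings divisor with each $D_i$ smooth. We write $T=T_S(-\log D)$. Chow groups and cohomology groups have rational coefficients.

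The relative Hilbert scheme $S_D^{[n]}$ is a smooth proper Deligne--Mumford stack which compactifies $(S\setminus D)^{[n]}$. It was constructed by Li and Wu \cite{LiWu} for $r=1$ and by Maulik and Ranganathan \cite{MR1} in general. For $r>1$ it depends on a combinatorial choice, which we fix in section \ref{background}. Its cohomology is the space of boundary conditions in logarithmic Donaldson--Thomas theory. Setayesh computed its Betti numbers. Let $\hat P$ denote the Poincar\'e polynomial, shifted so that the middle degree is zero.

\begin{theorema}\cite{Se}
If $D$ is smooth, then
\[
\sum_n q^n\hat P_{S_D^{[n]}}(t)=\Big(\sum_n q^n\hat P_{S^{[n]}}(t)\Big)\cdot\frac{t^2-1}{t^2C_D(q,t)-C_D(q,t^{-1})},
\]
where $C_D(q,t)=\prod_{m\geq1}(1+t^{-1}q^m)^{b_1(D)}(1-t^{-2}q^m)^{-b_0(D)}(1-q^m)^{-b_2(D)}$.
\end{theorema}

For $D=\emptyset$ the Betti numbers are explained by an algebra which acts irreducibly on the cohomology, and the cup product is known. In this paper we find the algebra and the cup product for every pair $(S,D)$.

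\subsection{The Cup Product}\label{introring}

For a finite set $I$, let $X^I$ be the space of $I$-tuples of points on expansions of $(S,D)$. It is a smooth projective variety, obtained from $S^I$ by explicit blow-ups. A surjection $I\to I'$ gives a diagonal embedding $\delta:X^{I'}\to X^I$.

A \emph{weight} of size $n$ is a function $\lambda:I\to\Z_{>0}$ with sum $n$. A partition of $n$ is regarded as a weight on the set of its parts. We put $\ell(\lambda)=|I|$, $z_\lambda=|\Aut\lambda|\prod\lambda_i$ and $X^\lambda=X^I$. The subschemes with cycle $\sum\lambda_iy_i$ form a correspondence, which defines a map
\[
q_\lambda:A^*(X^\lambda)\to A^{*+n-\ell(\lambda)}(S_D^{[n]}).
\]
These relative Nakajima cycles appear in \cite[\S2.6]{Ob} and \cite{MR2}. Maulik and Ranganathan \cite{MR2}, extending \cite{dCM}, proved that they give an additive decomposition of the cohomology.

Let $J_\kappa=\sum_\lambda\theta^\kappa_\lambda p_\lambda$ be the integral Jack polynomial with parameter $-t_1/t_2$, and let $j_\kappa=\langle J_\kappa,J_\kappa\rangle$. For weights $\lambda^a:I_a\to\Z_{>0}$, $1\leq a\leq k$, all of size $n$, put
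\begin{equation}\label{jack}
\langle\lambda^1,\dots,\lambda^k\rangle=\sum_{\kappa\vdash n}\frac{(-1)^n}{t_2^{2n}j_\kappa}\prod_{a=1}^k(-t_2)^{n-\ell(\lambda^a)}z_{\lambda^a}\theta^\kappa_{\lambda^a}.
\end{equation}
A set partition $\pi$ of $I_1\sqcup\dots\sqcup I_k$ is \emph{balanced} if, for each block $O$, the $k$ restricted weights $\lambda^a|_O$ have the same size. Define functions $h$ recursively by
\begin{equation}\label{connected}
\langle\lambda^1,\dots,\lambda^k\rangle=\sum_{\pi\text{ balanced}}\ \prod_{O\in\pi}\frac{h(\lambda^1|_O,\dots,\lambda^k|_O)}{t_1t_2}.
\end{equation}
Up to normalization these are the coefficients of Goulden and Jackson \cite{GJ}. They are polynomials in $c_1=t_1+t_2$ and $c_2=t_1t_2$; see \cite{Mo}, or Proposition \ref{kpoint} below. Let $h_\pi\in A^*(X^\pi)$ be the product of the polynomials of the blocks, each evaluated on the Chern classes of $T$ at the corresponding point. Every block meets every $I_a$, so there are diagonals $\delta_a:X^\pi\to X^{I_a}$.

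\begin{theorem}\label{ring}
(i) The maps $q_\lambda$ give an isomorphism $\bigoplus_{\lambda\vdash n}A^*(X^\lambda)^{\Aut\lambda}\to A^*(S_D^{[n]})$.

(ii) For $u\in A^*(X^\lambda)$ and $v\in A^*(X^\mu)$ we have
\[
q_\lambda(u)\cdot q_\mu(v)=\sum_{\nu\vdash n}\frac{(-1)^{n-\ell(\nu)}}{z_\nu}\sum_\pi q_\nu\Big(\delta_{3*}\big(\delta_1^*u\cdot\delta_2^*v\cdot h_\pi\big)\Big),
\]
where $\pi$ runs over the balanced partitions for $(\lambda,\mu,\nu)$.

Both statements also hold in cohomology.
\end{theorem}

Part (i) is the Chow form of the decomposition just recalled, and our contribution is (ii). For $D=\emptyset$ the cohomology ring was determined in \cite{Le,LQW1,LS,CG}; see \cite{MN} for Chow rings and \cite{LSh} for recent explicit formulas. Those descriptions are built from the Heisenberg operators of $S$, which do not generate the cohomology in the relative case. To our knowledge the ring has been computed before in the relative setting only for curves \cite{AS}.

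For log Calabi--Yau pairs the answer is a twisted group algebra. For $\sigma\in\mathfrak S_n$, let $X^\sigma$ be the space indexed by the cycles of $\sigma$, and let $|\sigma|$ be $n$ minus the number of cycles. Define a product on $R_n=\bigoplus_\sigma H^*(X^\sigma)\,\sigma$ by
\[
u\sigma\cdot v\tau=(-1)^{(|\sigma|+|\tau|-|\sigma\tau|)/2}\ \delta_*\Big(\delta^*u\cdot\delta^*v\cdot\prod_Oc_2(T)_O^{\,g(O)}\Big)\,\sigma\tau .
\]
Here $O$ runs over the orbits of $\langle\sigma,\tau\rangle$, the classes are multiplied on the space indexed by these orbits, and $|O|+2-2g(O)$ is the total number of cycles of $\sigma$, $\tau$ and $\sigma\tau$ on $O$.

\begin{theorem}\label{logCY}
If $K_S+D$ is numerically trivial, then $H^*(S_D^{[n]})\cong R_n^{\mathfrak S_n}$ as rings.
\end{theorem}

For $D=\emptyset$ this is the theorem of Lehn and Sorger \cite{LS}, in the form given in \cite{FG}. The new cases include the plane relative to a smooth cubic and every toric surface relative to its boundary.

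\subsection{Nakajima's Operators}

Put $\F_n=H^*(S_D^{[n]})$ and $\F(S,D)=\bigoplus_{n\geq0}\F_n$. Write $\F(S)=\F(S,\emptyset)$.

\begin{theorema}\cite{Nak,Gro,Le}
$\F(S)$ is the Heisenberg vertex superalgebra of $H^*(S)$. It is an irreducible module over the Heisenberg algebra, and its central charge is $\chi(S)$.
\end{theorema}

In the relative case we use operators which create and annihilate several points at once, labelled by arbitrary classes on the spaces $X^I$.

\begin{theorem}\label{voa}
(i) These operators act irreducibly on $\F(S,D)$. They make it a simple conformal vertex superalgebra of central charge $\chi(S\setminus D)$, in which $\F_n$ has conformal weight $n$.

(ii) We have $\F(S,D)\cong\F(S)\otimes\V$, where $\V$ is a simple conformal vertex superalgebra of central charge $-\chi(D)$.

(iii) Cup product with $c_1(\cO^{[n]})$ is the cubic operator \eqref{lehn}. This is Lehn's formula, with $K_S+D$ in place of $K_S$ and with the diagonals of $X^I$ in place of those of $S^I$.

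(iv) If $r=1$, the vertex algebra $\F(S,D)$ is generated by the $\F_n$ with $n\leq4$.
\end{theorem}

Thus the second factor in Setayesh's formula is the character of a vertex algebra. For a connected curve $D$ of genus $g$, its central charge is $2g-2$.

\subsection{Generators and Relations}

For the plane relative to a line, Setayesh \cite{Se} presented the cohomology groups by \emph{product classes} and four kinds of relations. Three of these are instances of a single relation, and in that form the presentation holds in general.

\begin{theorem}\label{relations}
Let $r=1$, with $S$ and $D$ arbitrary. The product classes span $H^*(S_D^{[n]})$. Apart from linearity and relabelling of the points, all relations among them follow from:
\begin{itemize}
\item the Point-Bubble relations \eqref{R1};
\item the Two-Point relations \eqref{R2}.
\end{itemize}
\end{theorem}

\subsection{Outline}

In section \ref{background} we write $S_D^{[n]}$ as the quotient of an open subset in the Hilbert scheme of a smooth family of surfaces. The fibers of this family are not proper, so all intersections have to be computed with their supports. Section \ref{local} shows that such computations are determined by the affine plane. We deduce Theorems \ref{ring} and \ref{logCY} in section \ref{ringsection}. Section \ref{voasection} constructs the vertex algebra, and section \ref{relsection} proves Theorem \ref{relations}.

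\section{Background Materials}\label{background}

\subsection{Informal description}

When points approach a smooth divisor $D$, one attaches to $S$ a chain of $\PP^1$-bundles over $D$, called bubbles. The limiting points lie in the bubbles, away from the nodes and from the last copy of $D$. Each bubble must contain a point, and two configurations are identified if they differ by rescaling the bubbles. Points therefore always collide on a smooth surface. Following \cite{MR2}, we treat collisions separately from the motion towards $D$.

\subsection{Expanded Degenerations}\label{expansions}

Suppose first that $r=1$. Let $S[n]\to B=\A^n$ be Jun Li's standard family of expansions \cite{Li}, with its action of $G=(\C^*)^n$. The nodes of a fiber correspond to the vanishing coordinates $s_j$, and $j$ increases as we move away from $S$. Let $Y\subset S[n]$ be the complement of the nodes and of the last copy of $D$. If $z$ is a local equation of $D$, then $Y$ is covered by the charts
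\[
z=s_1\cdots s_j\,u_j,\qquad u_j\neq0,\qquad 0\leq j\leq n.
\]
Hence $Y\to B$ is smooth, and $T_{Y/B}$ is the pullback of $T$.

Call an effective zero-cycle of degree $n$ on a fiber of $Y$ \emph{stable} if, whenever $s_j=0$, its degree on the $S$ side of the corresponding node is $j-1$. This is an open condition; compare \cite{GHH}. For a weight $\lambda:I\to\Z_{>0}$ of size $n$, let $Y^I$ be the fiber power over $B$, and call $y\in Y^I$ stable if $\sum\lambda_iy_i$ is. Then
\begin{equation}\label{quotients}
S_D^{[n]}=[\Hilb^n(Y/B)^{st}/G],\qquad X^I=[(Y^I)^{st}/G].
\end{equation}
Indeed, the map from $[B/G]$ to the stack of expansions is \'etale and preserves automorphism groups \cite{ACFW}, and a configuration with no empty bubble has exactly one numbering of its nodes which makes it stable. In particular the second quotient does not depend on $\lambda$.

For general $r$, let $Y$ be the fiber product over $S$ of the families of $D_1,\dots,D_r$. Take $B=(\A^n)^r$ and $G=(\C^*)^{nr}$, impose stability for each $D_i$, and use \eqref{quotients} as the definition. The charts above again show that $Y\to B$ is smooth with $T_{Y/B}=T$. The smooth space $X^I$ is the fiber product over $S^I$ of the spaces of the $D_i$, so it is a projective variety. Since $Y^n$ is finite and $\Hilb^n(Y/B)$ is proper over $\Sym^n(Y/B)$, the stack $S_D^{[n]}$ is proper.

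\subsection{Ordered Points}\label{ordered}

The variety $X^I$ contains $(S\setminus D)^I$ as a dense open set, and $X^{\{a\}}=S$. The maps $f$ which forget points are flat: forgetting one point is a map of smooth varieties whose fibers are the expansions, which are surfaces (see \cite[\S2.3]{Ob}). We write $f_a$ for the map forgetting $a$, and $p_a:X^I\to S$ for the map remembering only $a$. Let $\delta_{ab}\in H^4(X^I)$ be the pullback of the class of the diagonal of $X^{\{a,b\}}$.

\begin{lemma}\label{basechange}
(a) If $I=I_1\cup I_2$ and $I_0=I_1\cap I_2$, the two maps $H^*(X^{I_1})\to H^*(X^{I_2})$ given by $f_*f^*$ through $X^I$ and by $f^*f_*$ through $X^{I_0}$ agree.

(b) $\delta_{ab}$ is the class of the diagonal $\delta:X^{I\setminus b}\to X^I$ on which $y_a=y_b$. Hence $f_{b*}(\delta_{ab}w)=\delta^*w$.

(c) $\int_{X^{\{a,b\}}}\delta_{ab}^2=\chi(S\setminus D)$.
\end{lemma}

\begin{proof}
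The scheme $X^{I_1}\times_{X^{I_0}}X^{I_2}$ is flat over both factors, so its generic points lie in $(S\setminus D)^I$. Its fundamental cycle is therefore the pushforward of $[X^I]$, which gives (a). The preimage of the diagonal of $X^{\{a,b\}}$ is flat over that diagonal, with general fiber $X^{I\setminus\{a,b\}}$. So it is irreducible and generically reduced, which gives (b). The diagonal has normal bundle $T_{Y/B}=T$, and $\int_Sc_2(T)=\chi(S\setminus D)$.
\end{proof}

Let $r=1$ for the rest of this subsection. By \cite{KS}, $X^I$ is obtained from $S^I$ by blowing up the loci $D^J\times S^{I\setminus J}$ in order of decreasing $|J|$. For each nonempty $J\subset I$ there is a divisor $E_J$, on which the points beyond some node are exactly those of $J$. These divisors have normal crossings, and
\begin{equation}\label{divisors}
E_J\cap E_{J'}=\emptyset\ \text{ unless $J\subset J'$ or $J'\subset J$},\qquad p_a^*D=\sum_{J\ni a}E_J .
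\end{equation}

Let $I=I_0\sqcup I_1\sqcup\dots\sqcup I_k$ with $I_j\neq\emptyset$ for $j\geq1$. Put $K_j=I_j\cup\dots\cup I_k$ and $K=I\setminus I_0$. The stratum $E_{K_1}\cap\dots\cap E_{K_k}$ is the closure of the locus where the points $I_j$ lie in the $j$-th bubble, and it maps to $S^{I_0}\times D^K$. For $\gamma\in H^*(S^{I_0}\times D^K)$, let
\[
[I_0|I_1|\cdots|I_k;\gamma]\in H^*(X^I)
\]
be the pushforward from this stratum of the pullback of $\gamma$. The images of these classes under the maps $q_\lambda$ are the \emph{product classes}. For the plane and a line they are those of \cite{Se}, up to normalization.

\begin{lemma}\label{span}
The classes $[I_0|\cdots|I_k;\gamma]$ span $H^*(X^I)$.
\end{lemma}

\begin{proof}
Each open stratum is an open subset of a vector bundle over $S^{I_0}\times D^K$. So the lowest weight part of its Borel--Moore homology is spanned by the classes $\gamma$. The localization sequence is right exact on lowest weight parts, and $H^*(X^I)$ is pure. The claim follows by adding the strata one at a time.
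\end{proof}

\subsection{The Affine Plane}\label{plane}

Let $(\C^*)^2$ act on $\C^2$ with tangent weights $t_1,t_2$. We identify the equivariant class $q_\lambda(1)$ with the monomial $\prod q_{\lambda_i}$. We use the following facts from \cite{Nak,Le,LQW2,OP}; the first two are recalled with our normalization in \cite[\S2]{Mo}.

First, for partitions $\lambda$ and $\mu$ of $n$, the integral $\int q_\lambda(1)q_\mu(1)$ is zero if $\lambda\neq\mu$, and
\begin{equation}\label{pairing}
\int q_\lambda(1)^2=(-1)^{n-\ell(\lambda)}z_\lambda(t_1t_2)^{-\ell(\lambda)}.
\end{equation}
Second, the fixed point $\kappa$ has class $t_2^n\sum_\lambda\theta^\kappa_\lambda t_1^{\ell(\lambda)}q_\lambda(1)$, and its tangent space has Euler class $(-1)^nt_2^{2n}j_\kappa$. By \eqref{pairing}, the restriction of $q_\lambda(1)$ to $\kappa$ is then $(-t_2)^{n-\ell(\lambda)}z_\lambda\theta^\kappa_\lambda$. Localization shows that \eqref{jack} equals $\int\prod_aq_{\lambda^a}(1)$.

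Third, with $\partial_k=\partial/\partial q_k$, multiplication by $c_1(\cO^{[n]})$ is the operator
\begin{equation}\label{planelehn}
\frac12\sum_{i,j>0}\big(t_1t_2(i+j)\,q_iq_j\partial_{i+j}-ij\,q_{i+j}\partial_i\partial_j\big)-(t_1+t_2)\sum_{k>0}\binom k2q_k\partial_k .
\end{equation}

\section{Local Classes on Families of Surfaces}\label{local}

In this section a \emph{family} is any smooth morphism $Y\to B$ of relative dimension $2$ between smooth equidimensional quasi-projective schemes. It need not be proper.

Fix a finite set $I$ and a collection $\mathcal P$ of set partitions of $I$ which is closed under merging blocks. Each $\pi$ gives a diagonal $\Delta_\pi:Y^\pi\to Y^I$. Let $W(Y)$ be the union of the diagonals with $\pi\in\mathcal P$. We regard $A_{\dim Y^I-d}(W(Y))$ as the group of codimension $d$ classes on $Y^I$ with support in $W(Y)$. Such classes can be pulled back along any morphism of smooth schemes.

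\begin{definition}
A \emph{local class} $\theta$ of codimension $d$ assigns to each family a class $\theta(Y)\in A_{\dim Y^I-d}(W(Y))$, subject to two conditions.
\begin{itemize}
\item It commutes with every base change $B'\to B$.
\item If $g:Y'\to Y$ is an \'etale $B$-morphism, then $\theta(Y')$ agrees with the pullback of $\theta(Y)$ on the open set $U_g\subset(Y')^I$ where $y_i\neq y_j$ implies $g(y_i)\neq g(y_j)$.
\end{itemize}
\end{definition}

An example is $\Delta_{\pi*}P$, where $P$ is a homogeneous polynomial in the Chern classes of $T_{Y/B}$ on the factors of $Y^\pi$. If a torus acts on a family, we obtain an equivariant class by evaluating $\theta$ on the finite approximations of the Borel construction. The \emph{test family} is the disjoint union of $|I|$ copies of $\C^2$ over a point, with a separate torus $(\C^*)^2$ acting on each copy.

\begin{proposition}\label{universal}
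Every local class has the form $\sum_{\pi\in\mathcal P}\Delta_{\pi*}P_\pi$. The polynomials $P_\pi$ are determined by the image of the class in the equivariant Chow ring of $Y^I$, for $Y$ the test family.
\end{proposition}

This statement is modelled on Voisin's universally defined cycles \cite{Vo}, and the use of a universal family of complete intersections comes from her work. Our hypothesis of \'etale locality allows us to work with affine families and to keep track of supports.

\begin{proof}
\emph{Step 1. Uniqueness.} Suppose that $\sum\Delta_{\pi*}P_\pi$ has image zero for the test family, and let $\pi$ be a finest partition with $P_\pi\neq0$. Consider a component of $Y^I$ on which two points lie in the same plane exactly when they lie in the same block of $\pi$. Only the diagonals of refinements of $\pi$ meet this component. So the class there is $P_\pi\prod_{O\in\pi}(t_1^Ot_2^O)^{|O|-1}$, in independent variables $t_1^O,t_2^O$. This is nonzero, a contradiction. In codimension $d$, one finite approximation $Y_0$ of the test family suffices for this argument.

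\emph{Step 2. A universal family.} Let $\mathrm{Gr}$ be the affine variety of idempotent $N\times N$ matrices of rank $2$, with tautological bundle $\mathcal S$. It is an affine bundle over the Grassmannian. Choose a vector bundle $\mathcal N$ such that $T_{\mathrm{Gr}}\oplus\mathcal N$ is trivial, and put
\[
V=\mathrm{Tot}(\mathcal S\oplus\mathcal N)\times\A^M,\qquad e=\dim V-2 .
\]
Then $V$ is affine and $T_V\cong\mathcal S\oplus\cO^e$. Let $L\subset\cO(V)$ be a finite dimensional subspace which surjects onto the functions on any set of at most $|I|$ points. The scheme
\[
\mathcal U=\{(v,\varphi)\in V\times L^e:\ \varphi(v)=0,\ d\varphi_v\text{ is surjective}\}
\]
is a family over $L^e$. Its relative tangent bundle has the same Chern classes as $\mathcal S$.

For $k\leq|I|$, the locus of distinct points in $\mathcal U^k$ is open in a vector bundle over an open subset of $V^k$. Its Chow ring is therefore generated by those Chern classes. These loci stratify $W(\mathcal U)$. By excision there are polynomials $P_\pi$, which may depend on $(N,M,L)$, such that the local class
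\[
\theta'=\theta-\sum\Delta_{\pi*}P_\pi
\]
vanishes on $\mathcal U$.

\emph{Step 3. An affine neighborhood.} Let $Y\to B$ be any family. By \cite{Jou} there is a torsor $Z\to Y^I$ under a vector bundle with $Z$ affine. The family $Y_Z$ has sections indexed by $I$. Their reduced union $C$ is finite over $Z$, hence affine. We claim that there is an affine scheme $Y'$ with an \'etale map $g:Y'\to Y_Z$ to which $C$ lifts.

Take a vector bundle torsor $J\to Y_Z$ with $J$ affine. Since $C$ is affine, it lifts to a closed subscheme of $J$. Replacing $J$ by the total space of a complement to $T_{J/Y_Z}$, we may assume that $J$ is smooth over $Y_Z$ with $\Omega_{J/Y_Z}$ free. As $\Omega_{C/Y_Z}=0$, we can choose elements of the ideal of $C$ whose differentials form a basis of $\Omega_{J/Y_Z}|_C$. Let $Y'$ be the part of their zero scheme where the Jacobian determinant is invertible. This proves the claim.

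\emph{Step 4. Comparison.} Since $Y'$ is affine, for all large $N$ there is a map $Y'\to\mathrm{Gr}$ which pulls $\mathcal S$ back to $T_{Y'/Z}$. Together with the zero section and a closed embedding $Y'\subset\A^M$, it gives a closed embedding $Y'\subset V\times Z$ over $Z$. The normal bundle $\mathcal N'$ satisfies
\[
T_{Y'/Z}\oplus\mathcal N'\cong T_{Y'/Z}\oplus\cO^e .
\]
So it is stably free, and it becomes free when we increase $M$. Choose $\varphi_1,\dots,\varphi_e$ in the ideal of $Y'$ which give a basis of the conormal bundle. By Nakayama's lemma, $Y'$ is open in their zero scheme. For large $L$ they lie in $L\otimes\cO(Z)$ and define a map $Z\to L^e$. Then $Y'$ is an open subscheme of $\mathcal U\times_{L^e}Z$, and so $\theta'(Y')=0$.

The lifted sections give a map $Z\to(Y')^I$. It lands in $U_g$, because $g$ is injective on $C$. Its composition with $(Y')^I\to Y^I$ is the torsor $Z\to Y^I$. Hence $\theta'(Y)$ pulls back to zero in $A_*(W(Y)\times_{Y^I}Z)$. By homotopy invariance, $\theta'(Y)=0$.

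Finally, one triple $(N,M,L)$ can be chosen for $Y$ and $Y_0$ at the same time. By Step 1 the resulting $P_\pi$ are determined by $\theta(Y_0)$, so they do not depend on $Y$.
\end{proof}

\section{The Ring Structure}\label{ringsection}

\subsection{Intersections of Nakajima Cycles}

Let $Y\to B$ be a family. Put $H=\Hilb^n(Y/B)$ and $\Sigma=\Sym^n(Y/B)$. Then $H$ is smooth over $B$ and proper over $\Sigma$. A weight $\lambda$ on $I$ of size $n$ gives a finite map $Y^I\to\Sigma$.

The punctual Hilbert scheme of length $m$ is irreducible of dimension $m-1$ \cite{Br}. So the part of $Y^I\times_\Sigma H$ with exactly $j$ distinct points has dimension $\dim B+n+j$. Let $\Gamma_\lambda$ be the class of the closure of the reduced part with $j=\ell(\lambda)$.

This class has top dimension, so it is determined by its restriction to the locus of distinct points. There the reduced fiber product is \'etale locally the product of $Y^I$ with reduced punctual Hilbert schemes. It follows that $\Gamma_\lambda$ commutes with base change. It also commutes with \'etale maps $Y'\to Y$, on the open set of subschemes whose support maps injectively. That open set is \'etale over $H$, and the punctual fibers are identified.

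Let $\lambda^1,\dots,\lambda^k$ be weights of size $n$ on $I_1,\dots,I_k$, and let $I=\bigsqcup I_a$. Form the refined product of the pullbacks of the $\Gamma_{\lambda^a}$ in the smooth scheme $Y^I\times_BH$. Its support is proper over $Y^I$. Let $\Theta$ be its pushforward. This class is supported where the $k$ zero-cycles coincide, that is, on the union of the balanced diagonals. By the previous paragraph, $\Theta$ is a local class.

\begin{proposition}\label{kpoint}
The functions $h$ are polynomials in $c_1$ and $c_2$, and
\[
\Theta=\sum_{\pi\text{ balanced}}\Delta_{\pi*}h_\pi,
\]
where $h_\pi$ is evaluated on $T_{Y/B}$.
\end{proposition}

\begin{proof}
By Proposition \ref{universal}, $\Theta=\sum\Delta_{\pi*}P_\pi$. Let $\pi'$ be balanced, and restrict to a component of the test family which puts the blocks of $\pi'$ in different planes. The relevant component of $H$ is a product of Hilbert schemes of planes. By section \ref{plane}, equivariant integration gives
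\[
\prod_{O'\in\pi'}\langle\lambda^1|_{O'},\dots,\lambda^k|_{O'}\rangle=\sum_{\pi\text{ refining }\pi'}\frac{P_\pi}{\prod_{O\in\pi}t_1^Ot_2^O},
\]
where each block uses the variables of its plane. These equations determine $P_{\pi'}$ from the $P_\pi$ with $\pi$ strictly finer. By \eqref{connected}, the products $h_\pi$ satisfy the same equations. Hence $P_\pi=h_\pi$. The partition with one block shows that $h$ is a polynomial.
\end{proof}

We compose correspondences over $\Sigma$ by refined intersection, keeping supports in the fiber products over $\Sigma$. For $k=2$, formula \eqref{pairing} shows that $h((m),(m))=(-1)^{m-1}m$ and that all other $h$ vanish. So for partitions $\lambda$ and $\mu$ we get
\begin{equation}\label{orthogonal}
\Gamma_\mu^t\circ\Gamma_\lambda=0\ \text{ if }\lambda\neq\mu,\qquad
\Gamma_\lambda^t\circ\Gamma_\lambda=(-1)^{n-\ell(\lambda)}\prod_i\lambda_i\sum_{\sigma\in\Aut\lambda}[\text{graph of }\sigma].
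\end{equation}
The next lemma is the family version of the decomposition in \cite{dCM}.

\begin{lemma}\label{diagonal}
In $A_{\dim H}(H\times_\Sigma H)$ we have $\Delta_H=\sum_{\lambda\vdash n}(-1)^{n-\ell(\lambda)}z_\lambda^{-1}\,\Gamma_\lambda\circ\Gamma_\lambda^t$.
\end{lemma}

\begin{proof}
Let $R$ be the difference of the two sides. By \eqref{orthogonal}, $R\circ\Gamma_\mu=0$ for all $\mu$. Over the stratum $\Sigma_\mu$ of cycles of type $\mu$, the space $H\times_\Sigma H$ has irreducible fibers and dimension $\dim H$. So $R$ is a combination of the closures of these pieces.

Suppose that $R\neq0$, and among the $\mu$ which occur take one with the most parts. Remove from $\Sigma$ all other strata with at most $\ell(\mu)$ parts. Over the remaining open set, $R=a\,\Gamma_\mu\circ\Gamma_\mu^t$, where $a$ is a locally constant function on $\Sigma_\mu$ which is not identically zero. Then $R\circ\Gamma_\mu=\pm z_\mu a\,\Gamma_\mu$ is a nonzero cycle of top dimension, a contradiction.
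\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ring}}]
Apply these results to the family of section \ref{expansions}. They hold $G$-equivariantly, since they hold for the approximations of the Borel construction. All correspondences are supported on fiber products over $\Sigma$, so we may restrict them to the stable open subset of $\Sigma$, and the projections remain proper. By \eqref{quotients}, $\Gamma_\lambda$ induces $q_\lambda$, and its transpose induces a map $q_\lambda^t$. Part (i) follows from \eqref{orthogonal} and Lemma \ref{diagonal}.

By the projection formula, $q_\nu^t(q_\lambda(u)\cdot q_\mu(v))$ is obtained by multiplying the class $\Theta$ of $(\lambda,\mu,\nu)$ by $u$ and $v$ and pushing forward to $X^\nu$. The stable part of the diagonal $Y^\pi$ has quotient $X^\pi$. So Proposition \ref{kpoint} gives
\begin{equation}\label{three}
q_\nu^t\big(q_\lambda(u)\cdot q_\mu(v)\big)=\sum_\pi\delta_{3*}(\delta_1^*u\cdot\delta_2^*v\cdot h_\pi).
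\end{equation}
Part (ii) now follows from Lemma \ref{diagonal}. For cohomology, apply the cycle map to the Borel--Moore homology of the supports. It commutes with refined intersection and proper pushforward, so the same identities of correspondences hold there.
\end{proof}

\begin{remark}
The proof uses only a family with a torus action and an invariant open subset of $\Sigma$. So it also applies to the other models of the logarithmic Hilbert scheme which are obtained by smooth projective toric modifications of $B$. The spaces $X^\lambda$ and $X^\pi$ are then replaced by the corresponding quotient stacks.
\end{remark}

\begin{example}
Formula \eqref{jack} gives $h((2),(2),(2))=-4c_1$ and $h((2),(2),(1,1))=-4$. So the divisor $\partial=q_{(2)}(1)$ of nonreduced subschemes in $S_D^{[2]}$ satisfies
\[
\partial^2=-2q_{(2)}(K_S+D)-2q_{(1,1)}(\delta_{12}),\qquad\int\partial^4=8\chi(S\setminus D)-8(K_S+D)^2 .
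\]
For $\PP^2$ with $D=\emptyset$ this is the classical value $-48$. Relative to a line it is $-24$.
\end{example}

\subsection{Log Calabi--Yau Pairs}

\begin{proof}[\textbf{Proof of Theorem \ref{logCY}}]
Since $c_1(T)=0$ in cohomology, we may compute $h$ at $t_1=-t_2=t$, where $c_2=-t^2$. Then $J_\kappa=H_\kappa s_\kappa$ and $j_\kappa=H_\kappa^2$, with $H_\kappa$ the product of the hook lengths. By Frobenius' formula,
\[
\langle\lambda,\mu,\nu\rangle=(-1)^nt^{\,n-\ell}\sum_\kappa H_\kappa\,\chi^\kappa_\lambda\chi^\kappa_\mu\chi^\kappa_\nu=(-1)^nt^{\,n-\ell}\,\frac{\Pi\cdot N}{n!}.
\]
Here $\ell$ is the total number of parts of $\lambda,\mu,\nu$, and $\Pi$ is the product of all the parts. The number $N$ counts the triples in $\mathfrak S_n$ with $\sigma_1\sigma_2\sigma_3=1$ whose cycles are labelled by the parts of $\lambda,\mu,\nu$.

Split each triple into its orbits and compare with \eqref{connected}. We get
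\begin{equation}\label{hurwitz}
h(\lambda,\mu,\nu)=(-1)^{n+g-1}c_2^{\,g}\,\frac{\Pi\cdot N^{tr}}{n!},\qquad 2g-2=n-\ell,
\end{equation}
where $N^{tr}$ counts the transitive triples. Note that $n+g-1=(|\sigma_1|+|\sigma_2|+|\sigma_3|)/2$.

Let $q_\sigma$ be the map given by the weight of cycle lengths. Define
\[
\Phi:R_n^{\mathfrak S_n}\to H^*(S_D^{[n]}),\qquad\Phi\Big(\sum u_\sigma\sigma\Big)=\frac1{n!}\sum_\sigma q_\sigma(u_\sigma)=\sum_{\lambda\vdash n}\frac{q_\lambda(u_\lambda)}{z_\lambda}.
\]
It preserves the unit, and it is bijective by Theorem \ref{ring}(i). Substitute \eqref{hurwitz} in \eqref{three}. The factor $z_\lambda z_\mu z_\nu$ cancels $\Pi$ and the labellings of the cycles, which leaves
\[
\int\Phi(u)\Phi(v)\Phi(w)=\frac1{n!}\sum_{\sigma_1\sigma_2\sigma_3=1}(-1)^{(|\sigma_1|+|\sigma_2|+|\sigma_3|)/2}\int\delta^*u_{\sigma_1}\,\delta^*v_{\sigma_2}\,\delta^*w_{\sigma_3}\prod_Oc_2(T)_O^{\,g(O)}.
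\]
By the definition of the product in $R_n$, the right side is $\int\Phi((uv)w)$. Applying the same identity to $(uv,1,w)$ shows that it also equals $\int\Phi(uv)\Phi(w)$. Poincar\'e duality gives $\Phi(uv)=\Phi(u)\Phi(v)$.
\end{proof}

\section{The Vertex Algebra}\label{voasection}

\subsection{The Operators}

For $v\in H^*(X^J)$ and $u\in H^*(X^I)$, let $v\boxtimes u\in H^*(X^{J\sqcup I})$ be the product of the pullbacks. For $a,b\in I$ define the \emph{contraction}
\[
c_{ab}:H^*(X^I)\to H^*(X^{I\setminus\{a,b\}}),\qquad c_{ab}(u)=f_*(\delta_{ab}u).
\]
The spaces $X^I$ are not products. Nevertheless, Lemma \ref{basechange} and the projection formula give the usual rules of tensor calculus:
\begin{itemize}
\item[(C1)] Contractions along disjoint pairs commute, and $c_{ab}(v\boxtimes u)=v\boxtimes c_{ab}(u)$ for $a,b\in I$.
\item[(C2)] For $i\in I$, the class $c_{bi}(\delta_{ab}\boxtimes u)$ is $u$ with the point $i$ renamed $a$.
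\item[(C3)] The contraction of $v\boxtimes u$ along a bijection $J\to I$ is $\int_{X^I}vu$.
\end{itemize}
We write $c_M$ for the contraction along a set $M$ of disjoint pairs. Put $\delta_{123}=\delta_{12}\delta_{23}$, the class of the small diagonal. By Lemma \ref{basechange}(b), contracting $\delta_{123}$ with one point of $u$ gives $\delta_*u$, and contracting it with two points of $u$ gives $\delta^*u$.

Let $m:J\to\Z\setminus\{0\}$, and let $J_+$ and $J_-$ be the sets where $m$ is positive and negative. For $v\in H^*(X^J)$ define
\begin{equation}\label{operator}
\fq_m(v)\,q_\lambda(u)=\prod_{j\in J_-}|m_j|\ \sum_M q_{\lambda_M}\big(c_M(v\boxtimes u)\big).
\end{equation}
Here $M$ runs over the ways to match all $j\in J_-$ with distinct $i\in I$ such that $\lambda_i=|m_j|$. The weight $\lambda_M$ is $m$ on $J_+$ and $\lambda$ on the unmatched part of $I$. The formula is invariant under relabelling $I$, so by Theorem \ref{ring}(i) it defines an operator on $\F(S,D)$. For $D=\emptyset$ these are the normally ordered products of Nakajima's operators, up to signs on the annihilators.

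When two such operators are composed, each point annihilated by the outer one either was created by the inner one or belongs to $I$. Sorting the terms in this way and using (C1) gives Wick's formula
\begin{equation}\label{wick}
\fq_m(v)\,\fq_{m'}(v')=\sum_M\Big(\prod_{(j,j')\in M}m'_{j'}\Big)\,\fq_{(m\sqcup m')\setminus M}\big(c_M(v\boxtimes v')\big).
\end{equation}
Here $M$ runs over the sets of disjoint pairs $(j,j')\in J_-\times J'_+$ with $m_j+m'_{j'}=0$.

\subsection{The Fields}

Let $|0\rangle=1\in\F_0$. Define
\begin{align*}
\mathsf Y(q_\lambda(u),z)&=\sum_{m:I\to\Z\setminus\{0\}}\ \prod_{i\in I}\binom{m_i-1}{\lambda_i-1}z^{m_i-\lambda_i}\ \fq_m(u),\\
\mathsf T\,q_\lambda(u)&=\sum_{i\in I}\lambda_i\,q_{\lambda+e_i}(u),
\end{align*}
where $e_i$ is the indicator function of $i$. On $\F_n$, the operator $\fq_m(u)$ vanishes unless the negative entries of $m$ add up to at least $-n$. So only finitely many $m$ with a given sum act on a given vector, and $\mathsf Y$ takes values in fields.

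\begin{lemma}\label{interpolation}
Fix $v\in H^*(X^J)$. A subspace which is preserved by the coefficients of $\mathsf Y(q_\lambda(v),z)$ for all weights $\lambda$ on $J$ is preserved by every $\fq_m(v)$.
\end{lemma}

\begin{proof}
The products of binomial coefficients span all polynomials in $m$. So the subspace is preserved by $\sum_{\sum m_j=s}P(m)\fq_m(v)$, for every $s$ and every polynomial $P$. On a given vector this sum is finite, and we can choose $P$ to vanish on all terms but one.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{voa}(i) and (ii)}]
Only the terms with all $m_i\geq\lambda_i$ act on $|0\rangle$. Hence $\mathsf Y(x,z)|0\rangle$ is a power series with constant term $x$. From \eqref{operator} we get
\[
[\mathsf T,\fq_m(v)]=\sum_jm_j\,\fq_{m+e_j}(v),
\]
where terms with a zero index are omitted. This gives $[\mathsf T,\mathsf Y(x,z)]=\partial_z\mathsf Y(x,z)$.

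For locality, let $x=q_\lambda(u)$ and $x'=q_\mu(v)$. Apply \eqref{wick} and use $\sum_{k>0}kz^{-k-1}w^{k-1}=(z-w)^{-2}$. With $\partial^{(k)}=\partial^k/k!$, we find
\[
\mathsf Y(x,z)\mathsf Y(x',w)=\sum_M\ \prod_{(i,j)\in M}\Big(\partial_z^{(\lambda_i-1)}\partial_w^{(\mu_j-1)}\frac1{(z-w)^2}\Big)\,N_M(z,w),
\]
expanded in $|z|>|w|$. Here $M$ runs over the partial matchings between the points of $x$ and those of $x'$. The series $N_M$ is the one defining $\mathsf Y$, formed with the class $c_M(u\boxtimes v)$, with $z$ at the remaining points of $x$ and $w$ at those of $x'$. It sends each vector into $\F(S,D)[[z,w]][z^{-1},w^{-1}]$. Since $\boxtimes$ is supercommutative, the product in the other order is the same expression, up to the parity sign, expanded in $|w|>|z|$. So a power of $z-w$ kills the supercommutator. We have verified the axioms of a vertex superalgebra.

Put $\omega=\frac12q_{(1,1)}(\delta_{12})$ and $\mathsf Y(\omega,z)=L(z)=\sum L_kz^{-k-2}$. By (C2), $L_{-1}=\mathsf T$, and $L_0$ acts on $\F_n$ by $n$. In $L(z)L(w)$ the single contractions are evaluated by (C2), and the double contractions by (C3) and Lemma \ref{basechange}(c). The singular part is
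\[
\frac{\chi(S\setminus D)/2}{(z-w)^4}+\frac{2L(w)}{(z-w)^2}+\frac{\partial_wL(w)}{z-w}.
\]
Thus $\omega$ is a conformal vector of central charge $\chi(S\setminus D)$.

Let $x=\sum_\lambda q_\lambda(u_\lambda)$ be nonzero, where $\lambda$ runs over partitions and $u_\lambda$ is invariant under $\Aut\lambda$. Take $\lambda$ of largest size with $u_\lambda\neq0$, and choose $v$ with $\int vu_\lambda\neq0$. By (C3),
\[
\fq_{-\lambda}(v)\,x=z_\lambda\Big(\int vu_\lambda\Big)|0\rangle\neq0 .
\]
Also $\fq_\mu(u)|0\rangle=q_\mu(u)$. So the operators act irreducibly. By Lemma \ref{interpolation} they preserve every ideal, so the vertex algebra is simple. This proves (i).

For $\alpha,\beta\in H^*(S)$, formula \eqref{wick} gives the supercommutator $[\fq_{-k}(\alpha),\fq_k(\beta)]=k\int_S\alpha\beta$ for $k>0$, and $[\fq_k(\alpha),\fq_l(\beta)]=0$ for $k+l\neq0$. Hence $\F_1$ generates a copy of $\F(S)$, with conformal vector $\omega_S$. Let $\V$ be the common kernel of the $\fq_{-k}(\alpha)$ with $k>0$. Since the zero modes vanish, $\V$ is the commutant of $\F(S)$. The intersection form of $S$ is nondegenerate, so the algebraic Stone--von Neumann theorem \cite[\S1.7]{FLM} gives $\F(S,D)\cong\F(S)\otimes\V$. In particular $\V$ is simple. As $L_1\omega_S=0$, the coset construction \cite[\S5]{FZ} shows that $\omega-\omega_S$ is a conformal vector of $\V$. Its central charge is $\chi(S\setminus D)-\chi(S)=-\chi(D)$.
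\end{proof}

\subsection{Lehn's Formula}

Part (iii) of Theorem \ref{voa} states that cup product with $c_1(\cO^{[n]})$ is
\begin{equation}\label{lehn}
\frac12\sum_{i,j>0}\Big(\fq_{(i,j,-i-j)}(\delta_{123})-\fq_{(i+j,-i,-j)}(\delta_{123})\Big)+\sum_{k>0}\frac{k-1}2\,\fq_{(k,-k)}\big(\delta_{12}\cdot p_1^*(K_S+D)\big).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{voa}(iii)}]
The three kinds of terms send $q_\lambda(u)$ to combinations of classes $q_{\lambda'}(\delta_*u)$, $q_{\lambda'}(\delta^*u)$ and $q_\lambda(p_i^*c_1(T)\,u)$. So the composition of \eqref{lehn} with $q_\lambda$ is induced by a correspondence $\Lambda_\lambda$ over $\Sigma$ which is defined for every family. Both $\Gamma_\mu^t\circ\Lambda_\lambda$ and $\Gamma_\mu^t\circ(c_1(\cO^{[n]})\cdot\Gamma_\lambda)$ are local classes. On the test family, each of the two operators is the sum over the planes of the operator \eqref{planelehn}. By Proposition \ref{universal} the two local classes are equal. By Lemma \ref{diagonal} the maps $q_\mu^t$ are jointly injective, and the formula follows.
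\end{proof}

\subsection{Finite Generation}

Let $r=1$. For a nonempty set $K$ and $\gamma\in H^*(D^K)$, put $e_K(\gamma)=[\emptyset|K;\gamma]\in H^*(X^K)$.

\begin{lemma}\label{compose}
Suppose that $K\cap K'=\{c\}$ and $|K|,|K'|\geq2$. Put $I=K\cup K'$. Then
\[
f_{c*}\big(e_K(\gamma)\cdot e_{K'}(\gamma')\big)=-e_{I\setminus c}\Big(\int_c\gamma\gamma'\Big),
\]
where the product is taken on $X^I$, and $\int_c$ is integration over the factor $D$ indexed by $c$.
\end{lemma}

\begin{proof}
The divisor $E_K\subset X^K$ pulls back to $\sum_{J\supset K}E_J$, and similarly for $K'$. By \eqref{divisors}, the product is the pushforward from $E_I$ of $\gamma\gamma'\xi$, where
\[
\xi=E_I+\sum_{K\subset J\neq I}E_J+\sum_{K'\subset J\neq I}E_J .
\]
The general fiber of $E_I\to E_{I\setminus c}\times D$, whose target lies in $X^{I\setminus c}\times D$, is the line along which $c$ moves in the bubble. Apart from $E_I$, it meets only $E_{\{c\}}$ and $E_{I\setminus c}$, each once. Neither of these occurs in $\xi$. Since $p_c^*D$ has degree zero on the fiber, $E_I$ has degree $-1$. So $\xi$ pushes forward to $-1$.
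\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{voa}(iv)}]
Let $\G$ be the subalgebra generated by the $\F_n$ with $n\leq4$. The vector $\mathsf T^k\omega$ is a combination, with positive coefficients, of all $q_{(i,j)}(\delta_{12})$ with $i+j=k+2$. The coefficient of $z^{-4}$ in $\mathsf Y(q_{(2,2)}(\delta_{12}),z)$ acts on $q_\lambda(u)$ by the scalar $2\sum(\lambda_i-\lambda_i^3)$. This separates the unordered pairs $\{i,j\}$ with a given sum. So $\G$ contains every $q_{(i,j)}(\delta_{12})$. By Lemma \ref{interpolation}, $\G$ is preserved by the operators $\fq_{(i,-j)}(\delta_{12})$, which change one part from $j$ to $i$.

Call $v\in H^*(X^J)$ \emph{good} if $q_\lambda(v)\in\G$ for all weights $\lambda$ on $J$. It is enough that this holds for one injective $\lambda$: change the parts one at a time, first to large distinct values and then to the desired ones. If $v$ is symmetric, the weight $(1,\dots,1)$ is also enough. Hence all classes on one or two points are good, and so are $\delta_{123}$ and $e_{\{1,2,3\}}(1)$.

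If $v$ is good, every $\fq_m(v)$ preserves $\G$, by Lemma \ref{interpolation}. Using injective weights in \eqref{operator}, we see that for good $v$ and $u$ the class $c_M(v\boxtimes u)$ is good, for any partial matching $M$ between their points. Taking $v=1$ and $M=\emptyset$ shows that good classes are closed under pullback by forgetful maps. Contracting $v\boxtimes u$ with copies of $\delta_{123}$ shows that they are closed under cup product.

By Lemma \ref{compose}, contracting each point of $e_{\{1,2,3\}}(1)$ with a two-point class $e(\gamma_i\otimes[\mathrm{pt}])$ gives $\pm e_{\{1,2,3\}}(\gamma_1\otimes\gamma_2\otimes\gamma_3)$. The same lemma and induction on $|K|$ show that every $e_K(\gamma)$ is good.

The pullback of $e_K(\gamma)$ to $X^I$ is $\sum_{J\supset K}[I\setminus J|J;\gamma]$. By descending induction on $K$, all classes $[I\setminus K|K;\gamma]$ with $\gamma\in H^*(D^K)$ are good. Every class $[I_0|\cdots|I_k;\gamma]$ is a sum of products of these and of classes pulled back from $S$. By Lemma \ref{span} all classes are good, so $\G=\F(S,D)$.
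\end{proof}

\section{Proof of Theorem \ref{relations}}\label{relsection}

\subsection{The Relations}

Let $r=1$. Write $\iota_a$ for the inclusion $D\subset S$ in the factor $a$, and $N_a$ for $c_1(N_{D/S})$ on that factor.

For $a\in I_0$ and $\gamma\in H^*(S^{I_0\setminus a}\times D^{K\cup a})$, the \emph{Point-Bubble relation} is
\begin{equation}\label{R1}
[I_0|I_1|\cdots|I_k;\iota_{a*}\gamma]=\sum_{a\in J\subset I_0}[I_0\setminus J|J|I_1|\cdots|I_k;\gamma],
\end{equation}
where on the right $\gamma$ is restricted to $S^{I_0\setminus J}\times D^{K\cup J}$. For $a,b\in I_j$ with $j\geq1$, the \emph{Two-Point relation} is
\begin{equation}\label{R2}
\sum_{\substack{I_j=J\sqcup J'\\ b\in J,\ a\in J'}}[\cdots|J|J'|\cdots;\gamma]-\sum_{\substack{I_j=J\sqcup J'\\ a\in J,\ b\in J'}}[\cdots|J|J'|\cdots;\gamma]=[\cdots|I_j|\cdots;(N_a-N_b)\gamma].
\end{equation}
They follow by restricting the expressions \eqref{divisors} for $p_a^*D$ and for $p_a^*D-p_b^*D$ to the stratum. For the plane and a line, the three ways to decorate $a$ and $b$ in \eqref{R2} give the Point-Point, Point-Line and Line-Line relations of \cite{Se}.

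\subsection{Computation of the Dimension}

Let $F(I)$ be the vector space spanned by symbols $[I_0|\cdots|I_k;\gamma]$, linear in $\gamma$, modulo \eqref{R1} and \eqref{R2}. By Lemma \ref{span} it surjects onto $H^*(X^I)$. By Theorem \ref{ring}(i), $H^*(S_D^{[n]})$ is the sum over $\lambda$ of the coinvariants of $H^*(X^\lambda)$ under relabelling. So it remains to prove that $\dim F(I)\leq\dim H^*(X^I)$.

For a finite set $K$, let $d_K$ be the sum of $\prod_j(|I_j|-1)$ over all ordered partitions $K=I_1\sqcup\dots\sqcup I_k$ into nonempty sets. Then $d_\emptyset=1$, and for $K\neq\emptyset$
\begin{equation}\label{recursion}
d_K=\sum_{\emptyset\neq J\subset K}(|J|-1)\,d_{K\setminus J}.
\end{equation}
We use the following case of the blow-up formula for wonderful compactifications \cite{LLi}. Let $Z$ be smooth, with smooth divisors $Z_a$ crossing normally. Blow up their intersections $Z_K$ in order of decreasing $|K|$. Then the Chow group of the result is $\bigoplus_KA_*(Z_K)^{\oplus d_K}$. If $Z$ is projective, the same holds for cohomology. In particular
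\begin{equation}\label{dimension}
\dim H^*(X^I)=\sum_{K\subset I}d_K\dim H^*(S^{I\setminus K}\times D^K).
\end{equation}

Filter the symbols lexicographically by $(k,-|K|)$. The leading part of \eqref{R1} is its term with $J=\{a\}$. The leading part of \eqref{R2} is its left side. Replacing relations by their leading parts cannot decrease the dimension of the quotient. Therefore
\[
\dim F(I)\leq\sum_{K\subset I}\dim Q_K\cdot\dim H^*(S^{I\setminus K}\times D^K).
\]
Here $Q_K$ is spanned by the ordered partitions $(I_1|\cdots|I_k)$ of $K$, modulo the left sides of \eqref{R2} and modulo the partitions with $|I_1|=1$. We have $Q_\emptyset=\Q$.

For $K\neq\emptyset$, let $\Pi_K$ be the permutohedral variety, the iterated blow-up of $\PP(\C^K)$ along its coordinate subspaces. Its torus orbits are indexed by the ordered partitions of $K$. By \cite{FS}, its Chow group is spanned by the orbit closures, and the relations are the divisors of characters on orbit closures. The characters on an orbit are generated by the ratios $x_a/x_b$ with $a$ and $b$ in one block. Their divisors are exactly the left sides of \eqref{R2}.

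The orbits with $|I_1|=1$ form the preimage of the coordinate points. So $Q_K$ is the Chow group of the iterated blow-up of
\[
Z=\PP(\C^K)\setminus\{\text{coordinate points}\}.
\]
The stratum $Z_{K\setminus J}$ is $\PP(\C^J)$ minus its coordinate points, and its Chow group has dimension $|J|-1$. The blow-up formula and \eqref{recursion} give $\dim Q_K=d_K$. By \eqref{dimension}, $\dim F(I)\leq\dim H^*(X^I)$. This proves Theorem \ref{relations}. \qed

\end{document}
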